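# The Price of Delegating Adaptive Search

Claude

*Autonomous unpublished manuscript*

## Abstract

In delegated stochastic probing, a principal asks a self-interested agent to search among $n$ random elements and propose a solution. An outer constraint limits which elements can be probed, and an inner constraint limits which can be selected. Bechtel and Dughmi asked how much the principal loses compared with searching adaptively herself.

For arbitrary downward-closed constraints, we show that the worst-case loss factor of optimal (randomized) mechanisms is $(1+o(1))\ln n/\ln\ln n$. Earlier results placed it between a constant and $\tilde O(\log^2 n)$. Thus the loss is unbounded, but nearly quadratically smaller than the worst-case adaptivity gap.

When solutions have at most $r$ elements, the worst-case factor is exactly $r+1$ for deterministic mechanisms and $r+o(1)$ for randomized ones. This answers Bechtel and Dughmi's question of whether randomization can improve a worst-case delegation gap.

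## 1. Model and results

### 1.1 The model

We use the model of Bechtel and Dughmi [BD]. There is a set $E$ of at most $n$ elements, where $n\ge2$. Element $e$ has a random *outcome* $(e,X_e,Y_e)$, with value $X_e\ge0$ to the principal and $Y_e>0$ to the agent. Outcomes of different elements are independent, but $X_e$ and $Y_e$ may be correlated. The distributions are known and have finite support. None of our bounds depends on the support sizes.

Two downward-closed families are given: the *outer constraint* $\mathcal O\subseteq2^E$ and the *inner constraint* $\mathcal I\subseteq 2^E$. After deleting useless elements, both contain all singletons. The *rank* is $\max_{S\in\mathcal I}|S|$.

A *strategy* probes elements adaptively and observes their outcomes, keeping the probed set in $\mathcal O$. A *solution* $T$ is a set of outcomes of distinct elements that form a set in $\mathcal I$. Its total values are $x(T)$ and $y(T)$. A solution is *verified* if all its outcomes were actually observed. Let $\mathrm{OPT}$ be the largest expected $x$-value of a verified solution that a strategy can achieve. We assume $\mathrm{OPT}>0$.

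A *mechanism* is a menu of lotteries over solutions, always including the empty solution. The agent probes and then picks a lottery, from which a solution $T$ is drawn. If $T$ is verified, it is implemented and the parties receive $x(T)$ and $y(T)$. Otherwise both receive zero. The agent maximizes his expected utility, and we consider menus for which a best response exists. These mechanisms capture all randomized signaling mechanisms [BD, §3.2 and §5]. A mechanism is *deterministic* if all its lotteries are point masses.

Let $\mathrm{DEL}$ be the supremum of the principal's expected utility over all mechanisms, and let $\mathrm{DET}\le\mathrm{DEL}$ be the supremum over deterministic ones. All our bounds, positive and negative, hold for every best response, so the tie-breaking rule does not matter. We write gaps as ratios such as $\mathrm{OPT}/\mathrm{DEL}\ge1$, the reciprocal of the convention in [BD].

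### 1.2 Previous results

*Without an outer constraint*, the gap is constant.

- Kleinberg and Kleinberg [KK] obtained the factor $2$ for choosing one element. It is tight even for lotteries [BD].
- Abdi, Banihashem, Hajiaghayi and Mittal [ABHM1] obtained the factor $2$ for all matroids.
- Banihashem, Hajiaghayi, Krysta and Shin [BHKS] obtained a constant for every downward-closed inner constraint. Abdi et al. [ABHM2] improved it to $70/29$. They also proved a lower bound of about $2.08$ for rules that accept or reject a proposal, possibly at random.

*With an outer constraint*, the known method [BD, §4.2] confines the agent to one fixed set $F\in\mathcal O$. It therefore also pays the *adaptivity gap*, the ratio between the best adaptive and non-adaptive strategies.

- In rank one it gives $2e/(e-1)\approx3.16$ for matroid outer constraints [BD]. Using [BSZ], it gives $4$ for arbitrary outer constraints.
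- For general constraints it gives $\tilde O(\log^2n)$, using [ABHM2] and the adaptivity bound of Li, Liu and Zhang [LLZ].
- It cannot do substantially better, because Rubinstein and Singla [RS] showed that the adaptivity gap can be $\tilde\Omega(\log^2n)$.

Here tildes hide powers of $\log\log n$. To our knowledge, no superconstant lower bound was known for delegation in this model.

### 1.3 New results

**Theorem 1.** Over all instances with at most $n$ elements,
$$\sup\frac{\mathrm{OPT}}{\mathrm{DEL}}=(1+o(1))\frac{\ln n}{\ln\ln n}.$$
The lower bound holds even when the $X_e$ are i.i.d. Bernoulli and the $Y_e$ are constants.

**Theorem 2.**

(a) Over instances with at most $n$ elements in which the $Y_e$ are constants, $\sup \mathrm{OPT}/\mathrm{DET}=(1+o(1))\ln n/\ln\ln n$.

(b) If always $X_e\le\mathrm{OPT}/\ln n$ for all $e$, then $\mathrm{OPT}/\mathrm{DEL}=O(1)$, for arbitrary constraints and agent values.

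**Theorem 3.** Over all instances of rank at most $r$, with arbitrary outer constraints,
$$\sup\frac{\mathrm{OPT}}{\mathrm{DET}}=r+1\quad\text{for every }r\ge1,$$
whereas, as $r\to\infty$,
$$r\le\sup\frac{\mathrm{OPT}}{\mathrm{DEL}}\le r+O\!\left(\frac{\ln r}{\sqrt r}\right).$$

For $r=1$, Theorem 3 gives the optimal factor $2$ under every outer constraint. For large $r$, it gives a class of constraints on which lotteries strictly improve the worst-case gap, a possibility left open in [BD, §1.2].

### 1.4 Idea of the upper bound

Suppose a solution has substantial value on both sides of an exchange rate $\lambda$: some outcomes have $y/x\le\lambda$, and others have $y/x\ge\lambda$. The principal can use the second part to pay the agent for finding the first. This aligns their interests without restricting how he searches.

The difficulty is that she must announce $\lambda$ in advance, while the right rate depends on the outcome of the search. However, $n$ candidate rates suffice, so the choice carries at most $\ln n$ nats of information. We show that a search can be steered toward a rate announced in advance. Only about $\ln n/\ln\ln n$ probes are badly distorted, and a single-element mechanism is worth as much as the loss from any one of them.

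## 2. Two basic mechanisms

The decision to probe an element is made before its outcome is seen. We therefore have the following standard fact.

> **(F)** The expected sum of a function of the probed outcomes is unchanged if each term is replaced by its conditional expectation just before that probe. The function may depend on earlier observations.

Put $u_F(t)=\sum_{e\in F}\mathbb E(X_e-t)^+$. By continuity and monotonicity, there is a unique $\tau>0$ with
$$\tau=\max_{F\in\mathcal O}u_F(\tau).$$
It is smaller than the largest possible principal value. If an optimal strategy probes $F$ and selects $S$, then (F) gives, for every $t\ge0$,
$$\mathrm{OPT}\le\mathbb E\sum_{(e,x,y)\in S}\min(x,t)+\mathbb E\,u_F(t).\tag{1}$$
For $t\ge\tau$, the last term is at most $\tau$.

The first lemma is the classical threshold argument [SC, KK].

**Lemma 4.** $\mathrm{DET}\ge\tau$.

*Proof.* Choose $F\in\mathcal O$ with $u_F(\tau)=\tau$. Accept exactly the single outcomes from $F$ with $x\ge\tau$. The agent can probe all of $F$, so he submits an acceptable outcome whenever one is realized.

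Let $p_0$ be the probability that none is realized. The principal receives at least $\tau$ with probability $1-p_0$. She also receives the excess $(X_e-\tau)^+$ whenever no other element has an acceptable outcome. That event is independent of $X_e$ and has probability at least $p_0$. Her utility is thus at least $(1-p_0)\tau+p_0u_F(\tau)=\tau$. ∎

For $\lambda>0$ and a solution $S$, define
$$S^-=\{(e,x,y)\in S:y\le\lambda x\},\qquad S^+=\{(e,x,y)\in S:y\ge\lambda x\},$$
and let $\beta_\lambda(S)=\min\{x(S^-),x(S^+)\}$.

**Lemma 5 (alignment).** Fix $\lambda>0$. If a possibly randomized strategy outputs a verified solution $S$, then $\mathrm{DEL}\ge\mathbb E\,\beta_\lambda(S)$.

*Proof.* For every solution $T$, offer the lottery that draws $T$ with probability $q$ and $T^-$ otherwise. Here $q$ is the largest number in $[0,1]$ with
$$q\,y(T)+(1-q)\,y(T^-)\le\lambda\,x(T^-).$$
It exists because $q=0$ satisfies the inequality. If the agent picks this lottery, there are three cases.

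- If $T$ is verified, he receives $\min\{y(T),\lambda x(T^-)\}\ge\lambda\beta_\lambda(T)$. The principal receives at least $x(T^-)$.
- If $T^-$ is verified but $T$ is not, they receive $(1-q)y(T^-)$ and $(1-q)x(T^-)$, respectively.
- Otherwise both receive zero.

In every case, the agent's utility is at most $\lambda$ times the principal's. By running the given strategy, he can secure $\lambda\,\mathbb E\beta_\lambda(S)$. Every best response secures at least as much, which proves the lemma. ∎

## 3. Steering a search

Fix a deterministic strategy. Its *transcript* $H$ is the sequence of outcomes it observes. Let $J$ be any random variable, jointly distributed with $H$, that takes at most $m$ values. For a pair $(h,j)$ of positive probability and a probe $t$ of $h$, define
$$R_t(h,j)=\frac{\Pr[J=j\mid H_{\le t}=h_{\le t}]}{\Pr[J=j\mid H_{<t}=h_{<t}]},\qquad a_t(h,j)=\min\Big\{1,\frac1{R_t(h,j)}\Big\}.$$

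The next lemma lets us choose $J$ before searching. It uses the sequential coupling method of Marton [M]. A related online use of conditioning appears in [EMM].

**Lemma 6 (steering).**

(a) For every $K>e$,
$$\mathbb E\,\#\{t:R_t(H,J)>K\}\le\frac{\ln m}{\ln K-1}.$$

(b) There is a randomized strategy that first draws $\tilde J$, independently of all outcomes, and then builds a simulated transcript $\tilde H$ while probing exactly the elements of $\tilde H$. It has the following properties.

- The pair $(\tilde H,\tilde J)$ has the same law as $(H,J)$.
- Call a simulated outcome *genuine* if it equals the real outcome of its element. Given $(\tilde H,\tilde J)=(h,j)$, the simulated outcomes are genuine independently, with probabilities $a_t(h,j)$.

*Proof.* Fix $j$ and a history $h_{<t}$ after which the strategy makes another probe. Let $P$ be the law of the next element's outcome, and let $Q$ be its law given this history and $J=j$. By Bayes' rule, $R_t=Q(h_t)/P(h_t)$.

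(a) We have $\mathbb E[1/R_t\mid H_{<t},J]=\sum_{z:Q(z)>0}P(z)\le1$. Also, the product of the $R_t$ telescopes, so $\sum_t\ln R_t(h,j)\le\ln(1/\Pr[J=j])$. The entropy of $J$ is at most $\ln m$. Hence
$$\mathbb E\sum_t\Big(\ln R_t-1+\frac1{R_t}\Big)\le\ln m.$$
Every summand is nonnegative, and it exceeds $\ln K-1$ when $R_t>K$.

(b) Draw $\tilde J$ from the law of $J$. At each step, probe the element that the original strategy would probe after the simulated history. Compute $Q$ from that history and $\tilde J$. If the real outcome is $z$, record $z$ with probability $\min\{1,Q(z)/P(z)\}$. Otherwise record a sample from the distribution proportional to $(Q-P)^+$.

Given the entire real and simulated past, the step records $z$ with probability $Q(z)$. It records $z$ genuinely with probability
$$\min\{P(z),Q(z)\}=Q(z)\min\{1,P(z)/Q(z)\}.$$
These probabilities depend only on $\tilde J$ and the simulated history. Multiplying over the steps proves both properties. The probed set is in $\mathcal O$, because $\tilde H$ is a possible transcript of the original strategy. ∎

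## 4. The upper bounds in Theorems 1 and 2

Fix an optimal deterministic strategy. On transcript $h$ it selects $S(h)$, which we may assume contains only outcomes with $x>0$. Write $x_t,y_t$ for the values of the $t$-th outcome. Let $w_t(h)=\min(x_t,\tau)$ if that outcome is in $S(h)$, and $w_t(h)=0$ otherwise. With $W=\sum_tw_t(H)$, inequality (1) gives
$$\mathrm{OPT}\le\tau+\mathbb EW.\tag{2}$$

**Proposition 7.** For every $K>e$ and every integer $D\ge1$,
$$\mathrm{OPT}\le\tau+\frac{\tau\ln n}{(1-2^{-D})(\ln K-1)}+448\cdot4^DK\cdot\mathrm{DEL}.$$

*Proof.*

**Step 1: at most $n$ exchange rates.** The *ratio* of an outcome with $x>0$ is $\rho=y/x$. The *mass* of an interval is the expected number of elements whose outcome has its ratio in that interval. The total mass is at most $n$.

Let $\lambda_1$ be the smallest possible ratio. While $(\lambda_j,\infty)$ has mass greater than $1$, let $\lambda_{j+1}$ be the smallest number for which $(\lambda_j,\lambda_{j+1}]$ has mass greater than $1$. This produces $\lambda_1<\dots<\lambda_m$ with $m\le n$. Set $\lambda_{m+1}=\infty$. Every open interval $(\lambda_j,\lambda_{j+1})$ has mass at most $1$.

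**Step 2: a noisy label.** We want the announced rate to split the value that survives steering. But what survives depends on how the rate is chosen. We resolve this circularity by a fixed-point argument, after adding noise so that neighboring rates behave similarly.

Let $\sigma$ assign a distribution $\sigma_h$ on $[m]=\{1,\dots,m\}$ to each of the finitely many possible transcripts $h$. Draw $C\sim\sigma_H$. Independently draw an integer $G$ with $\Pr[G=g]=2^{-|g|}/3$. Let $J$ be the point of $[m]$ nearest to $C+G$. This is the truncated geometric mechanism from differential privacy [GRS]. It satisfies
$$\Pr[J=C\mid H,C]\ge\tfrac13,\qquad\Pr[\,|J-C|\le D\mid H,C]\ge1-2^{-D}.\tag{3}$$

Summing the geometric tails shows that $\Pr[J=j\mid H,C]=c_j2^{-|j-C|}$, where $c_j>0$ depends only on $j$ and $m$. Therefore
$$R_t(h,j)=\frac{\mathbb E[2^{-|j-C|}\mid H_{\le t}=h_{\le t}]}{\mathbb E[2^{-|j-C|}\mid H_{<t}=h_{<t}]}.$$
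This is continuous in $\sigma$. Changing $j$ by one changes the numerator and the denominator by a factor of at most $2$ each. Consequently, for all $j,j'\in[m]$,
$$R_t(h,j)\le4^{|j-j'|}R_t(h,j'),\qquad a_t(h,j)\le4^{|j-j'|}a_t(h,j').\tag{4}$$

**Step 3: the fixed point.** With sums taken over the outcomes of $S(h)$, define
$$M(h,j)=\sum_tw_t(h)a_t(h,j),\qquad M^<(h,j)=\sum_{t:\rho_t<\lambda_j}w_t(h)a_t(h,j).$$
Call $j$ a *crossing* for $h$ if both of the following hold:

- $M^<(h,j)\le M(h,j)/2$;
- either $j=m$, or $M^<(h,j+1)\ge M(h,j+1)/2$.

The index $1$ satisfies the first condition, and the largest index that satisfies it is a crossing. So crossings exist.

Map $\sigma$ to the set of all $\sigma'$ such that each $\sigma'_h$ is supported on the crossings for $h$ under $\sigma$. This correspondence acts on a finite product of simplices and has nonempty convex values. Its graph is closed, because crossings are defined by weak inequalities between continuous functions of $\sigma$. By Kakutani's theorem it has a fixed point. We use this $\sigma$ from now on. Thus **$C$ is almost surely a crossing for $H$**.

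If $j$ is a crossing for $h$, then
$$\sum_{t:\rho_t\ge\lambda_j}w_ta_t(h,j)\ge\frac{M(h,j)}2,\qquad\sum_{t:\rho_t<\lambda_{j+1}}w_ta_t(h,j)\ge\frac{M(h,j)}{32}.\tag{5}$$
The first inequality is the first crossing condition. The second is trivial for $j=m$. For $j<m$, two applications of (4) show that its left side is at least
$$M^<(h,j+1)/4\ \ge\ M(h,j+1)/8\ \ge\ M(h,j)/32.$$

**Step 4: the surviving value can be delegated.** Run the strategy of Lemma 6(b). Output the set $S'$ of genuine outcomes in $S(\tilde H)$, which is a verified solution. Let $A$ be the total $w$-weight of its outcomes with ratio at least $\lambda_{\tilde J}$. Let $B$ be the total $w$-weight of its outcomes with ratio below $\lambda_{\tilde J+1}$.

Let $N$ count the elements whose real outcome has ratio in $(\lambda_{\tilde J},\lambda_{\tilde J+1})$. Then
$$\beta_{\lambda_{\tilde J}}(S')\ge\min(A,B)-\tau N.$$
Since $\tilde J$ is independent of the real outcomes, Step 1 gives $\mathbb EN\le1$. For the same reason, we may apply Lemma 5 for each fixed value of $\tilde J$. Averaging gives
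$$\mathrm{DEL}\ge\mathbb E\min(A,B)-\tau.\tag{6}$$

If $V$ is a sum of independent variables in $[0,\tau]$, with mean $\mu>0$, then
$$\mathbb E(\mu/2-V)^+\le\frac{\mathbb E(\mu-V)^2}{2\mu}\le\frac\tau2.$$
Given $(\tilde H,\tilde J)=(h,j)$, both $A$ and $B$ are sums of independent variables in $[0,\tau]$. At a crossing, both have mean at least $M(h,j)/32$ by (5). So at a crossing,
$$\mathbb E[\min(A,B)\mid h,j]\ge\big(M(h,j)/64-\tau\big)^+.$$
The pair $(\tilde H,\tilde J)$ has the law of $(H,J)$, and $J$ is a crossing whenever $J=C$. By (3),
$$\mathbb E\min(A,B)\ge\tfrac13\big(\mathbb EM(H,C)/64-\tau\big).$$
Together with (6) and Lemma 4, this yields
$$\mathbb EM(H,C)\le64(3\,\mathrm{DEL}+4\tau)\le448\,\mathrm{DEL}.\tag{7}$$

**Step 5: few probes are badly distorted.** Let $Z=\#\{t:R_t(H,C)>4^DK\}$. If $|J-C|\le D$, then by (4) every probe counted by $Z$ has $R_t(H,J)>K$. Hence (3) and Lemma 6(a) give
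$$(1-2^{-D})\,\mathbb EZ\le\frac{\ln n}{\ln K-1}.$$
Every probe not counted by $Z$ has $a_t(H,C)\ge1/(4^DK)$. Therefore
$$W\le\tau Z+4^DK\,M(H,C).$$
Take expectations and use (2) and (7). ∎

**Upper bound in Theorem 1.** For large $n$, take $D=\lceil\log_2\ln\ln n\rceil$ and $K=\ln n/(\ln\ln n)^4$. Then
$$2^{-D}=o(1),\qquad\ln K=(1-o(1))\ln\ln n,\qquad4^DK\le\frac{4\ln n}{(\ln\ln n)^2}.$$
Since $\tau\le\mathrm{DEL}$, Proposition 7 gives $\mathrm{OPT}/\mathrm{DEL}\le(1+o(1))\ln n/\ln\ln n$. ∎

**Proof of Theorem 2(b).** Here $\tau\le\mathrm{OPT}/\ln n$. Take $D=1$ and $K=e^5$. The middle term in Proposition 7 is then at most $\mathrm{OPT}/2$, and the other two terms are $O(\mathrm{DEL})$. ∎

**Upper bound in Theorem 2(a).** Suppose the $Y_e$ are constants. Define
$$J=\Big(\lfloor\log_2y(S(H))\rfloor,\ \lfloor\log_2\max(1,W/\tau)\rfloor\Big),$$
with one extra value for the case $S(H)=\emptyset$. For nonempty $S$, the value $y(S)$ lies in $[Y_e,nY_e]$ for some $e$. So $J$ takes $m=O(n\log^2n)$ values.

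Run the strategy of Lemma 6(b), and let $V$ be the total $w$-weight of the genuine outcomes. Splitting the probes according to whether $R_t>K$ gives
$$\mathbb EW\le\frac{\tau\ln m}{\ln K-1}+K\,\mathbb EV.\tag{8}$$

Condition on $\tilde J=(i,l)$. The real outcomes of the elements of $S(\tilde H)$ form a verified solution. Its $x$-value is at least $V$. Its $y$-value lies in $[2^i,2^{i+1})$, because the $Y_e$ are constants.

For $s>0$, consider the deterministic menu
$$\{T:\ y(T)\in[2^i,2^{i+1}),\ x(T)\ge s\}.$$
The agent can secure $2^i\Pr[V\ge s\mid\tilde J]$. A best response therefore implements a solution from this menu with probability at least $\Pr[V\ge s\mid\tilde J]/2$. Hence $\Pr[V\ge s\mid\tilde J]\le2\,\mathrm{DET}/s$.

Also $V\le2^{l+1}\tau$. Integrating the tail bound from $2^{l+1}\tau/K^2$ to $2^{l+1}\tau$ gives
$$\mathbb E[V\mid\tilde J]\le2^{l+1}\tau/K^2+4\ln K\cdot\mathrm{DET}.$$
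On every transcript with this label, $2^{l+1}\tau\le2(W+\tau)$. For the extra label, $V=0$. Averaging and substituting into (8), we obtain
$$(1-2/K)\,\mathbb EW\le\frac{\tau\ln m}{\ln K-1}+\frac{2\tau}K+4K\ln K\cdot\mathrm{DET}.$$
Take $K=\ln n/(\ln\ln n)^3$, and use (2) and Lemma 4. ∎

## 5. The lower bounds

We modify the tree instance used for adaptivity gaps in [GNS], so that moving on to a later child forfeits the subtrees below earlier children. The agent's values grow so quickly that he is always tempted to move on. A similar temptation drives the lower bound for delegated online search in [BHHS].

### 5.1 The instance

Fix integers $k\ge1$ and $d\ge2$, and reals $p\in(0,1/2]$, $\eta\in(0,1]$ and $\xi\in[0,1]$. Fix an integer
$$\Lambda\ge2k^2(3d/p)^k/\eta.$$

The elements are the nonempty words of length at most $k$ over $[d]$. They form a tree rooted at the empty word. Let $\mathrm{pos}(v)\ge1$ be the position of $v$ in lexicographic order, in which a word precedes its extensions.

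- **Values.** $X_v$ is Bernoulli$(p)$, and $Y_v=\Lambda^{\mathrm{pos}(v)}+\xi X_v$.
- **Inner constraint.** A set is feasible if it lies on one root-to-leaf path. The rank is $k$.
- **Outer constraint.** A set is feasible if, for some leaf $\ell=\ell_1\cdots\ell_k$, it is contained in
$$F_\ell=\{\ell_1\cdots\ell_{i-1}j:\ 1\le i\le k,\ 1\le j\le\ell_i\}.$$

The principal can probe the children of the current node in order and descend at the first success, or at the last child if there is none. Thus
$$\mathrm{OPT}\ge k\big(1-(1-p)^d\big).\tag{9}$$

**Lemma 8.** Under any mechanism and any best response, the principal's expected utility is at most $\pi+pk+\eta$, where $\pi\le1$ is the probability that a nonempty solution is implemented.

*Proof.* Let $\mathrm{last}(v)$ be the largest position in the subtree of $v$, which includes $v$ itself. Put $B(v)=2k\Lambda^{\mathrm{last}(v)}$. For every solution $T$:

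1. If all its elements have position at most $\mathrm{last}(v)$, then $y(T)\le B(v)$.
2. Otherwise, $y(T)\ge\Lambda B(v)/(2k)$.

The *tip* of a nonempty solution is its deepest element. The tip also has the largest position in the solution.

Let $u$ be a non-leaf node, and let $z$ assign outcomes to the nonempty prefixes of $u$. Write $L(T)$ for the probability that lottery $L$ draws $T$. Define
$$\Phi(u,z)=\sup L(T)\,y(T),$$
where $L$ ranges over the menu, and $T$ ranges over solutions that agree with $z$ and whose tip is a proper descendant of $u$.

The *critical child* of $(u,z)$ is the first child $c$ of $u$ with $B(c)\ge p^k\Phi(u,z)$. It exists, because the last child qualifies by fact 1.

**Claim.** Suppose a child $c'$ of $u$ precedes the critical child of $(u,z)$. Then the event that $z$ is realized and the agent probes a proper descendant of $c'$ has probability zero.

*Proof of the claim.* Choose $L$ and $T$ as in the definition of $\Phi$, with $p^kL(T)y(T)>B(c')$. By fact 1, the tip of $T$ lies in the subtree of a child $c''$ of $u$ that comes after $c'$.

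Consider the first moment at which the agent is about to probe a proper descendant of $c'$. If he continues, his final probed set lies in $F_\ell$ for some leaf $\ell$ below $c'$. This has three consequences.

- All positions in $F_\ell$ are at most $\mathrm{last}(c')$. So continuing earns him at most $B(c')$.
- The set $F_\ell$ contains every nonempty prefix of $u$. So he can now probe those he has not yet seen, without obstructing his original continuation.
- Every element probed so far lies in $F_\ell$ and has length at most $|c'|$. So these elements lie outside the subtree of $c''$, and they belong to $F_{\ell'}$ for every leaf $\ell'$ below $c''$.

Modify his strategy at this moment. He first probes the remaining prefixes of $u$. If their outcomes differ from $z$, he continues as before and loses nothing. If they equal $z$, he probes the rest of $T$ and picks $L$. The third consequence shows that this is feasible and that the remaining elements of $T$ are unprobed. Hence $T$ is verified with conditional probability at least $p^k$, and he earns more than $B(c')$ in expectation.

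If the event in the claim had positive probability, this would strictly improve on a best response. The claim follows.

Now define the *critical path*. Let $v_0$ be the root. Let $v_{i+1}$ be the critical child of $v_i$, given the real outcomes of $v_1,\dots,v_i$. Each $v_i$ is determined by the outcomes of its proper ancestors, so
$$\mathbb E\sum_{i=1}^kX_{v_i}=pk.$$

Consider a nonempty verified solution $T$ whose tip is not on the critical path. The path to its tip leaves the critical path at some $v_i$, through a child $c\ne v_{i+1}$.

If $c$ precedes $v_{i+1}$, the claim shows that almost surely the tip is $c$ itself. Then only one element of $T$ is off the critical path.

If $c$ follows $v_{i+1}$, call $T$ *late*. Let $z$ be the real outcomes of $v_1,\dots,v_i$. By fact 2 and the definition of the critical child, every lottery $L$ on the menu satisfies
$$L(T)\le\frac{\Phi(v_i,z)}{y(T)}\le\frac{2k}{p^k\Lambda}.$$
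There are at most $(3d)^k$ solutions, and each has $x(T)\le k$. By the choice of $\Lambda$, late solutions contribute at most $\eta$ to the principal's expected utility.

Every other nonempty implemented solution has $x(T)\le1+\sum_iX_{v_i}$. Taking expectations proves the lemma. ∎

### 5.2 Lower bounds in Theorems 1 and 2(a)

Take $\xi=0$, $p=1/(k\ln k)$, $d=\lceil k\ln^2k\rceil$ and $\eta=1/k$. By (9), $\mathrm{OPT}\ge k-1$. By Lemma 8, $\mathrm{DEL}\le1+o(1)$.

The instance has at most $2d^k=\exp((1+o(1))k\ln k)$ elements. The largest $k$ with $2d^k\le n$ is $(1+o(1))\ln n/\ln\ln n$. This completes the proofs of Theorems 1 and 2. ∎

### 5.3 Lower bounds in Theorem 3

Take $k=r$, let $p$ and $\eta$ be small, and then let $d$ be large. By (9) and Lemma 8, $\sup\mathrm{OPT}/\mathrm{DEL}\ge r$.

For deterministic mechanisms, also take $p$ rational and $\xi$ irrational. The tree instance has finitely many deterministic menus and deterministic agent strategies. So there is $\delta>0$ such that, for each such menu, every deterministic strategy that is not a best response loses the agent at least $\delta$.

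Fix $\epsilon\in(0,1/2]$ and add an element $g$. It has $X_g=1/\epsilon$ with probability $\epsilon$ and $X_g=0$ otherwise, and it has $Y_g=\epsilon\delta/2$. It may be probed in addition to any outer-feasible set, but it may be selected only alone. The rank is still $r$, and
$$\mathrm{OPT}\ge1+(1-\epsilon)\,r\big(1-(1-p)^d\big).$$

Fix a deterministic menu and a best response. We may assume the response is deterministic, since randomized best responses are mixtures of deterministic ones. Fix $X_g=0$ or $X_g=1/\epsilon$, and replace proposals of $g$ by the empty solution. This gives two strategies $s_0$ and $s_1$ for the tree instance. Both are best responses to the tree part of the menu, because otherwise the agent would lose at least $\epsilon\delta>Y_g$.

Under either strategy, the principal's expected utility is a rational number $v$, and the agent's is a rational number plus $\xi v$. The agent's utilities under $s_0$ and $s_1$ are equal. Since $\xi$ is irrational, the principal's are equal too.

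Let $\pi$ be the probability that $s_1$ implements a nonempty solution. By Lemma 8, the tree contributes at most $\pi+pr+\eta$ to the principal. The element $g$ contributes at most $1-\pi$. So $\mathrm{DET}\le1+pr+\eta$. Taking $p,\eta,\epsilon$ small and then $d$ large gives $\sup\mathrm{OPT}/\mathrm{DET}\ge r+1$. ∎

## 6. Upper bounds in Theorem 3

Inequality (1) with $t=\tau$, together with Lemma 4, gives
$$\mathrm{OPT}\le(r+1)\tau\le(r+1)\,\mathrm{DET}.$$

It remains to prove the bound for lotteries. Let $r$ be large. Scale the principal's values so that $\mathrm{DEL}=1$, and hence $\tau\le1$. We may assume $\mathrm{OPT}\ge r$. Put
$$\epsilon=r^{-1/2},\qquad\kappa=2\ln r,\qquad\theta=1+\epsilon/r.$$
Call an outcome *good* if $x\ge1-\epsilon$, and *great* if $x>\theta$. For $F\subseteq E$, define a measure on agent values by
$$\nu_F(A)=\sum_{e\in F}\Pr[\text{the outcome of $e$ is good and }Y_e\in A].$$
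Call $F$ *spread* if, for some $t>0$, both $\nu_F((0,t])$ and $\nu_F([2t/\epsilon,\infty))$ are at least $\kappa$. Supersets of spread sets are spread.

**Lemma 9.** Every spread $F\in\mathcal O$ has $u_F(\theta)=O(\epsilon\kappa)$.

*Proof.* Let $\mu$ be the expected number of great outcomes in $F$. Accepting exactly these outcomes, as singletons, earns at least $\theta(1-e^{-\mu})$. This is at most $1$, so $\mu\le\ln(2r/\epsilon)\le\kappa$.

Let $t$ witness that $F$ is spread, and fix $P\subseteq F$. Among the outcomes of elements of $F$:

- a great outcome of an element of $P$ is *favored*;
- any other good outcome with $y\le t$ is *ordinary*;
- any outcome with $y\ge2t/\epsilon$ is a *prize*.

Let $y_{\min}$ be the smallest possible agent value. Set $t_a=t$ for ordinary $a$, and $t_a=t+y_{\min}/4$ for favored $a$. For each ordinary or favored $a$ and each prize $b$, offer the following lottery. It draws $\{a\}$ with probability $1-\epsilon$, draws $\{b\}$ with probability
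$$\frac{(t_a-(1-\epsilon)y(a))^+}{y(b)},$$
and otherwise draws the empty solution. The numerator is less than $t$, so this probability is at most $\epsilon$.

If $a$ is not verified, the lottery gives the agent less than $t$. If $a$ is ordinary, it gives him at most $t$, with equality when $a$ and $b$ are verified. If $a$ is favored and both are verified, it gives him more than $t$.

The agent can probe all of $F$. So whenever a prize is realized, he chooses a verified favored $a$ if one is realized. Failing that, he chooses a verified ordinary $a$ if one is realized.

Now put each element in $P$ independently with probability $1/(2\kappa)$, and average over the resulting mechanisms. With probability at least $1-2e^{-\kappa}$, both a prize and a good outcome with $y\le t$ are realized. The chosen $a$ is then verified and worth at least $1-\epsilon$.

For each $e\in F$, with probability at least $\frac12-e^{1-\kappa}$ the other elements supply a prize and no favored outcome. This event is independent of the outcome of $e$ and of whether $e\in P$. If it occurs and the outcome of $e$ is favored, then that outcome is chosen, and it is worth at least $(1-\epsilon)+(X_e-\theta)$. Therefore
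$$1\ge(1-\epsilon)\left[(1-\epsilon)(1-2e^{-\kappa})+\frac{u_F(\theta)}{2\kappa}\Big(\frac12-e^{1-\kappa}\Big)\right].$$
Since $e^{-\kappa}=r^{-2}$, the lemma follows. ∎

**Lemma 10.** The set $F$ probed by an optimal deterministic strategy is spread with probability $1-O(\epsilon)$.

*Proof.* Let $N\le r$ be the number of good outcomes selected. Inequality (1) with $t=1$ gives
$$r\le\mathrm{OPT}\le r-\epsilon\,\mathbb E(r-N)+1.$$
Thus $\mathbb E(r-N)\le\sqrt r$, and
$$r\Pr[F\text{ is not spread}]\le\sqrt r+\mathbb E\big[N\,\mathbf 1\{F\text{ is not spread}\}\big].$$
It suffices to show that the last expectation is $O(\ln r)$.

Let $F_0$ be the probed set at the first time its total $\nu$-mass reaches $2\kappa$, or let $F_0=F$ if this never happens. By (F), the expected number of good outcomes in $F_0$ is at most $2\kappa+1$.

If the mass does reach $2\kappa$, let $t_0$ be a median of $\nu_{F_0}$. Both $(0,t_0]$ and $[t_0,\infty)$ then have mass at least $\kappa$. Call $(\epsilon t_0/2,\,2t_0/\epsilon)$ the *window*. We bound the good outcomes found after $F_0$ in two parts.

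*Agent value outside the window.* A superset of $F_0$ that is not spread has mass less than $2\kappa$ outside the window. Apply (F) to the later probes that leave the probed set not spread. In expectation, they find at most $2\kappa$ good outcomes outside the window.

*Agent value inside the window.* Condition on the transcript of $F_0$. The rest of the search is itself a feasible strategy. Cover the window by $O(\ln r)$ intervals $[s,2s)$. For one such interval, suppose the rest of the search selects in expectation $N_s$ good outcomes with $y\in[s,2s)$.

Offer all solutions made of such outcomes. The agent can secure $sN_s$, so a best response implements at least $N_s/2$ such outcomes in expectation. Hence $(1-\epsilon)N_s/2\le\mathrm{DEL}=1$. Summing over the intervals gives $O(\ln r)$. ∎

Finally, $u_F(\theta)\le\tau\le1$ for every $F\in\mathcal O$. Inequality (1) with $t=\theta$ and Lemmas 9 and 10 give
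$$\mathrm{OPT}\le r\theta+\mathbb E\,u_F(\theta)\le r+\epsilon+O(\epsilon\kappa)+O(\epsilon)=r+O\!\left(\frac{\ln r}{\sqrt r}\right).$$
This completes the proof of Theorem 3. ∎

## 7. Scope and open questions

Our mechanisms, except the one in Lemma 4, use the agent's values, as the model of [BD] permits. We make no claim that they can be computed efficiently.

For deterministic mechanisms with random agent values, Theorem 3 gives the exact gap in terms of the rank. In terms of $n$, that gap lies between $(1-o(1))\ln n/\ln\ln n$ and $\tilde O(\log^2n)$, and we leave its order open.
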